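\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:final}}

\newcommand{\defn}{\textbf}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spann}[1]{\langle #1\rangle}

\title[A short solution of the restricted isomorphism problem]
{A short negative solution of the\texorpdfstring{\\}{ }restricted isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Mart\'inez proved that, over any field of characteristic $p>0$ and in
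any dimension $n\ge p+5$, there are $p$-nilpotent restricted Lie algebras $L$
and $H$ with $u(L)\cong u(H)$, $\dim L'=p$ and $\dim H'=p+1$. We give a short
proof that treats all primes and all fields at once. Our algebras have an
abelian ideal of codimension one, and the isomorphism changes a single basis
vector. The construction also gives a counterexample to the restricted
isomorphism problem in dimension five, for every $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The modular isomorphism problem asks whether a finite $p$-group can be
recovered from its group algebra in characteristic $p$. It stayed open for
decades, until Garc\'ia-Lucas, Margolis and del~R\'io~\cite{GLMdR} gave
counterexamples for $p=2$. By work of Jennings~\cite{Jennings} and
Quillen~\cite{Quillen}, such a group algebra has a restricted enveloping
algebra as its associated graded algebra, so it is natural to put the same
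question to restricted Lie algebras.
\begin{description}
\item[Restricted Isomorphism Problem]
Does the associative algebra $u(L)$ determine the restricted Lie algebra $L$
up to isomorphism?
\end{description}

For finite-dimensional $p$-nilpotent algebras over a perfect field, Usefi
obtained positive answers in the abelian and metacyclic cases, and he recovered
the quotient $L/({L'}^{p}+\gamma_3(L))$ from $u(L)$
\cite{UsefiPAMS,UsefiPacific}. The general question appears as Problems~6
and~9 of his survey~\cite{UsefiSurvey}. It was answered by
Garc\'ia-Mart\'inez~\cite{GM}, to whom the following theorem is due.

\begin{thmA}
Let $p$ be a prime, $F$ any field of characteristic $p$, and $n\ge p+5$. Then
there are $n$-dimensional $p$-nilpotent restricted Lie algebras $L$ and $H$
over $F$ such that $\dim L'=p$, $\dim H'=p+1$, and the $F$-algebras $u(L)$ and
$u(H)$ are isomorphic.
\end{thmA}

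The proof in~\cite{GM} rests on two families over the prime field, one for
$p=2$ and one for odd $p$, whose first members came from a computer search.
For each family it verifies the Jacobi identity and a table of relations,
proves that the resulting homomorphism is onto, and then extends scalars.

Here we use a single family, defined directly over $F$, and the proof comes
down to one identity. Suppose that $[x,y]=z$ is central and that
$[x,w]=z^{[p]}$. Then, in the restricted enveloping algebra,
\[
[x,\;w-z^{p-1}y]=z^p-z^{p-1}z=0 .
\]
Thus a change of the generator $w$ removes the bracket $[x,w]$, although this
bracket may contribute a dimension to the derived subalgebra.

Two earlier ideas lie behind this. From~\cite{GM} we take the plan of making
$L'$ and $H'$ differ by a $p$-th power of a central element. Our term
$z^{p-1}y$ is the counterpart of the element $t$ in Section~4 of that paper.
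There $t$ corrects a basis vector that is itself a commutator, so the
correction has to be induced by a further change of generators. Our $w$ occurs
in the value of no bracket and of no $p$-th power, and can be changed on its
own. Second, for ordinary enveloping algebras, absorbing a derivation that
becomes inner in the enveloping algebra is the device of Schneider and Usefi
(\cite{SchneiderUsefi}, see \cite[Example~6.1]{UsefiSurvey}) and of
Topley~\cite[Section~2]{Topley}. The examples of~\cite{GM} have two generators
as restricted Lie algebras. Ours need more, and the theorem places no condition
on their number.

Section~\ref{sec:prelim} recalls the textbook facts we need.
Section~\ref{sec:examples} contains the construction and the isomorphism, and
Section~\ref{sec:dim} deduces the theorem. Section~\ref{sec:concl}, which is
not needed for the proof, shows that $u(L)$ determines neither the centre nor
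the nilpotency class of $L$.

\section{Preliminaries}\label{sec:prelim}

We fix a field $F$ of characteristic $p>0$ and refer to
\cite[Chapter~V]{Jacobson} or \cite[Chapter~2]{SF} for restricted Lie algebras.
The $p$-map of a restricted Lie algebra $\g$ satisfies
\begin{equation}\label{eq:jac}
(\lambda a)^{[p]}=\lambda^pa^{[p]},\qquad
(a+b)^{[p]}=a^{[p]}+b^{[p]}+s(a,b)\qquad(\lambda\in F,\ a,b\in\g),
\end{equation}
where $s(a,b)$ is a universal linear combination of iterated brackets of $a$
and $b$. In particular $s(a,b)$ lies in the derived subalgebra $\g'=[\g,\g]$,
and it vanishes if $[a,b]=0$. We call $\g$ \defn{$p$-nilpotent} if each of its
elements is killed by some iterate of the $p$-map.

We obtain $p$-maps from \defn{Jacobson's theorem}: given a basis $(e_i)$ of a
Lie algebra and elements $h_i$ of it with $(\ad e_i)^p=\ad h_i$, exactly one
$p$-map sends each $e_i$ to $h_i$.

The \defn{restricted enveloping algebra} $u(\g)$ is the quotient of $U(\g)$ by
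the ideal generated by the elements $a^p-a^{[p]}$, $a\in\g$. The $p$-th power
map of $U(\g)$ also obeys~\eqref{eq:jac}, with the same $s$, so
$a\mapsto a^p-a^{[p]}$ is $p$-semilinear and it is enough to let $a$ run over a
basis. Hence $u(\g)$ is the unital associative algebra with generators $e_i$
and relations
\begin{equation}\label{eq:pres}
e_ie_j-e_je_i=[e_i,e_j],\qquad e_i^{\,p}=e_i^{[p]}. \tag{P}
\end{equation}

\section{Arbitrary characteristic}\label{sec:examples}

Let $M$ be a finite-dimensional vector space over $F$, possibly zero, and let
$N\colon M\to M$ be a linear map with $N^p=0$. Their only purpose is to adjust
dimensions in Section~\ref{sec:dim}. Regard
\[
V\coloneqq Fy\oplus Fz\oplus Fc\oplus Fw\oplus M
\]
as an abelian Lie algebra. Every linear map $V\to V$ is then a derivation, so
for $\eps\in\{0,1\}$ we may form the semidirect product
$\g_\eps\coloneqq Fx\ltimes V$ with
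\[
[x,y]=z,\qquad [x,w]=\eps c,\qquad [x,z]=[x,c]=0,\qquad
[x,v]=Nv\quad(v\in M).
\]
Let $B$ consist of $x,y,z,c,w$ together with a basis of $M$, and prescribe
\[
z^{[p]}=c,\qquad e^{[p]}=0\quad\text{for all other } e\in B .
\]

\begin{lemma}\label{lem:valid}
These values make $\g_\eps$ a $p$-nilpotent restricted Lie algebra, with
\[
\dim\g_\eps=5+\dim M,\qquad \dim\g_\eps'=1+\eps+\rank N .
\]
\end{lemma}

\begin{proof}
The map $(\ad x)^2$ kills $x,y,z,c,w$, and $N^p=0$, so $(\ad x)^p=0$. For
$v\in V$ we have $(\ad v)^2=0$, because $V$ is an abelian ideal. Thus
$(\ad e)^p=0$ for every $e\in B$. The prescribed values $0$ and $c$ are
central, so Jacobson's theorem provides the $p$-map.

As $V$ is abelian, $\g_\eps'=[x,V]=\spann{z,\eps c}\oplus N(M)$, which has the
stated dimension. By~\eqref{eq:jac}, the $p$-map sends $V$ into $Fc$ and $Fc$
to $0$. Since $x^{[p]}=0$ and $\g_\eps'\subseteq V$, it also sends $\g_\eps$
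into $V$. Its third iterate is therefore zero.
\end{proof}

\begin{theorem}\label{thm:iso}
There is an isomorphism of $F$-algebras $u(\g_0)\to u(\g_1)$ that sends $w$ to
$w-z^{p-1}y$ and fixes the other elements of $B$.
\end{theorem}

\begin{proof}
Let $\{\eps,\eta\}=\{0,1\}$, and consider the element
\[
W\coloneqq w+(\eps-\eta)\,z^{p-1}y\ \in u(\g_\eta).
\]
The relations~\eqref{eq:pres} that do not involve $w$ are the same for
$\g_\eps$ as for $\g_\eta$. The remaining relations of $u(\g_\eps)$ say that
$w$ commutes with $V$, that $w^p=0$, and that $[x,w]=\eps c$. We check them for
$W$ in $u(\g_\eta)$. The subalgebra generated by $V$ is commutative and
contains $W$. Hence $W$ commutes with $V$ and, since $w^p=y^p=0$,
\[
W^p=w^p+(\eps-\eta)^p\,z^{p(p-1)}y^p=0 .
\]
Moreover, $z$ commutes with $x$ and $z^p=c$, so
\[
[x,W]=\eta c+(\eps-\eta)\,z^{p-1}[x,y]=\eta c+(\eps-\eta)\,z^p=\eps c .
\]
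We thus have a homomorphism $u(\g_\eps)\to u(\g_\eta)$ that sends $w$ to $W$
and fixes the rest of $B$. The two choices of $(\eps,\eta)$ give
$w\mapsto w-z^{p-1}y$ and $w\mapsto w+z^{p-1}y$. Both composites fix every
element of $B$, so the two homomorphisms are mutually inverse.
\end{proof}

\section{Arbitrary dimensions}\label{sec:dim}

It remains to choose $M$ and $N$.

\begin{theorem}\label{thm:final}
Let $p$ be a prime, $F$ any field of characteristic $p$, and $n\ge p+5$. Then
there are $n$-dimensional $p$-nilpotent restricted Lie algebras $L$ and $H$
over $F$ such that $\dim L'=p$, $\dim H'=p+1$, and the $F$-algebras $u(L)$ and
$u(H)$ are isomorphic.
\end{theorem}

\begin{proof}
Take $\dim M=n-5\ge p$, and let $N$ be the direct sum of a nilpotent Jordan
block of size $p$ and a zero map. Then $N^p=0$ and $\rank N=p-1$. By
Lemma~\ref{lem:valid} and Theorem~\ref{thm:iso}, the algebras
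$L\coloneqq\g_0$ and $H\coloneqq\g_1$ have all the required properties.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection*{Dimension five and the centre}

For $M=0$, the algebras $\g_0$ and $\g_1$ have dimension five and nilpotency
class two, and their derived subalgebras have dimensions $1$ and $2$. So the
restricted isomorphism problem fails in dimension five over every field of
positive characteristic. The centres of these two algebras are $\spann{z,c,w}$
and $\spann{z,c}$. This answers Problem~7 of~\cite{UsefiSurvey}, on whether the
centre is determined, in the negative for every $p$. (For $p=2$, that answer
can also be read off the tables in~\cite{GM}.)

\subsection*{The nilpotency class}

For finite-dimensional $p$-nilpotent algebras, $u(L)\cong u(H)$ forces the
classes of $L$ and $H$ to differ by at most one~\cite{UsefiPAMS}. Problem~8
of~\cite{UsefiSurvey} asks whether they must be equal. A variant of our
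substitution shows that they need not be.

\begin{proposition}\label{prop:class}
Over every field of characteristic $p>0$ there are nine-dimensional
$p$-nilpotent restricted Lie algebras $\h_0$ and $\h_1$, of classes $2$ and
$3$, with $u(\h_0)\cong u(\h_1)$.
\end{proposition}

\begin{proof}
Let $A$ be an abelian Lie algebra with basis $y_1,y_2,z,c,w,w_1,w_2$. Let $x_1$
and $x_2$ act on $A$ by
\[
[x_i,y_i]=z,\qquad [x_i,w]=w_i\quad(i=1,2),\qquad
[x_1,w_2]=[x_2,w_1]=\eps c,
\]
all other values on the basis being zero. Both operators have square zero.
They commute, since their product in either order sends $w$ to $\eps c$ and
kills the other basis vectors. We can therefore form
$\h_\eps\coloneqq\spann{x_1,x_2}\ltimes A$ with $[x_1,x_2]=0$. Again
$(\ad e)^2=0$ for each basis vector $e$, and $c$ is central, so there is a
$p$-map sending $z$ to $c$ and the other basis vectors to $0$.
By~\eqref{eq:jac} it maps $\h_\eps$ into $A$, $A$ into $Fc$, and $Fc$ to $0$.
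The lower central series continues with
$\h_\eps'=\spann{z,w_1,w_2,\eps c}$, $\gamma_3(\h_\eps)=\spann{\eps c}$ and
$\gamma_4(\h_\eps)=0$, so the class is $2+\eps$.

For $\{\eps,\eta\}=\{0,1\}$ put $\lambda\coloneqq\eps-\eta$, and define in
$u(\h_\eta)$
\[
W\coloneqq w+\lambda z^{p-2}y_1y_2,\qquad
W_1\coloneqq w_1+\lambda z^{p-1}y_2,\qquad
W_2\coloneqq w_2+\lambda z^{p-1}y_1 .
\]
These elements lie in the commutative subalgebra generated by $A$, their $p$-th
powers vanish, and
\[
[x_i,W]=W_i,\qquad [x_i,W_i]=0,\qquad
[x_1,W_2]=[x_2,W_1]=\eta c+\lambda z^p=\eps c .
\]
By~\eqref{eq:pres}, sending $w,w_1,w_2$ to $W,W_1,W_2$ and fixing the other
basis vectors defines a homomorphism $u(\h_\eps)\to u(\h_\eta)$. Exchanging
$\eps$ and $\eta$ changes the sign of $\lambda$ and gives its inverse.
\end{proof}

\end{document}
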